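\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\lm}{\operatorname{lim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
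\newcommand{\cU}{\mathcal{U}}
\newcommand{\zero}{\overline{0}}

\begin{document}
\title[Transfer without steadiness]{Function spaces and hyperspaces:\\
transfer of local properties without steadiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dolecki and Mynard, a local property given by a
\emph{composable} and \emph{steady} class of filters holds for a hyperspace
topology on $C(X,\$)$ at $X$ if and only if it holds for the dual topology on
$C(X,\R)$ at the origin. We show that steadiness is superfluous for
\emph{hereditary} topologies, which include those dual to the pointwise,
compact-open and Isbell topologies, exactly when $X$ is not a $P$-point of
the hyperspace. This is the case whenever $X$ is not countably compact. The
Fr\'echet property transfers for all hereditary topologies.

For the Scott topology at $X$ and the Isbell topology at the origin, the
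Fr\'echet property is equivalent to countable fan-tightness, and holds if and
only if $X$ is Lindel\"of and a $P$-set in $\beta X$. Character transfers at
every point of the Isbell topology, but countable tightness does not.

Both questions raised by Dolecki and Mynard are answered in the negative, in
ZFC. There is a countable space whose Scott topology is Fr\'echet, but not
Fr\'echet for finite sets. The natural topology is preimage-wise only when it
equals the Isbell topology.
\end{abstract}

\maketitle

\section{Introduction}

Many classical theorems translate a local property of the space $C(X,\R)$ of
continuous real functions into a covering property of $X$. Between the two
stands the \emph{hyperspace} $C(X,\$)$ of open subsets of $X$
(\footnote{Here $\$$ is the Sierpi\'nski space, and open sets are identified
with their characteristic functions.}). An open cover is a subset of the
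hyperspace, and covering properties become local properties at its greatest
element $X$.

A topology $\alpha$ on $C(X,\$)$ has a \emph{dual topology} on $C(X,\R)$,
generated by the sets
\begin{equation*}
[\cA,U]:=\{f\in C(X,\R):f^{-}(U)\in\cA\},
\end{equation*}
where $\cA\in\alpha$, the set $U$ is open in $\R$, and $f^{-}(U)$ is the
preimage of $U$. The two spaces are denoted by $C_\alpha(X,\$)$ and
$C_\alpha(X,\R)$. The pointwise and the compact-open topologies arise in this
way, and so does the \emph{Isbell topology}, which is dual to the
\emph{Scott topology} $\kappa(X)$.

A local property is described by a class $\BB$ of filters, and a topological
space is $\BB$\emph{-based} at a point if the neighborhood filter of that
point is in $\BB$. Extending work of Jordan \cite{Jordan07} on the pointwise
topology and of Dolecki \cite{D}, Dolecki and Mynard proved
\cite[Corollary 8.10]{DM} that, for $X$ completely regular and
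$\alpha\subseteq\kappa(X)$,
\begin{equation}\label{eq:transfer}
C_\alpha(X,\R)\text{ is $\BB$-based at }\zero
\iff C_\alpha(X,\$)\text{ is $\BB$-based at }X,
\end{equation}
provided that $\BB$ is $\FF_0$\emph{-composable} and $\FF_1$\emph{-steady}.
The later version of Aurichi and Mezabarba \cite{AM}, for bornologies with a
compact base, has the same two hypotheses.

Steadiness excludes the Fr\'echet property. For topologies given by compact
networks, this property is recovered in \cite{DM} by showing that it
coincides with the Fr\'echet property for finite sets, whose class is steady.
Whether the two coincide for the Scott topology is \cite[Problem 11.3]{DM}. A
second question \cite[Section 3]{DM} is whether the \emph{natural topology}
$T[X,\R]$ is always \emph{preimage-wise}, that is, induced through preimages
by some convergence on the hyperspace.

In the present paper we determine when steadiness can be dropped. If $\alpha$
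is hereditary, as are all the topologies named above, then
\eqref{eq:transfer} holds for \emph{every} $\FF_0$-composable class if and
only if $X$ is not a $P$-point of $C_\alpha(X,\$)$
(Theorem \ref{thm:main}). For classes lying between the countably based and
the countably tight filters, the Fr\'echet filters among them, there is no
exception at all (Corollary \ref{cor:classes}). Heredity cannot be omitted.

We then turn to the Isbell topology. It need not be translation-invariant, so
that \eqref{eq:transfer} says nothing about functions other than $\zero$. The
table below gathers what is obtained in Sections \ref{sec:frechet} to
\ref{sec:everyf} (\footnote{The Lindel\"of characterization in the first line
is from \cite{DM}. CNP stands for the \emph{countable neighborhood property}
of Barr, Kennison and Raphael \cite{BKR}, and FU$_2$ for the Fr\'echet
property for sets of at most two points.}).
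\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
property of $C_\kappa(X,\R)$ at $\zero$ & holds if and only if $X$ is &
passes to all $f$\\ \hline\hline
countably tight & Lindel\"of & no\\ \hline
(strongly) countably fan-tight & Lindel\"of, CNP & no\\ \hline
(strongly, strictly) Fr\'echet & Lindel\"of, CNP & no\\ \hline
FU$_2$ & Lindel\"of, CNP, infraconsonant & yes\\ \hline
character $\leq\lambda$, for $\lambda\geq\omega$ &
of character $\leq\lambda$ in $C_\kappa(X,\$)$ & yes\\ \hline
\end{tabular}
\end{center}
The third and fourth lines differ even for countable spaces, which solves
\cite[Problem 11.3]{DM} in the negative (Theorem \ref{thm:gap}). The second
question has a negative answer too: the Isbell topology is the finest
preimage-wise convergence that is coarser than the natural topology
(Theorem \ref{thm:finest}). Nevertheless, the Fr\'echet properties, countable
fan-tightness and first-countability do transfer to the natural topology
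(Theorem \ref{thm:nattransfer}). An appendix treats the hypotheses of the
transfer theorem of \cite{DM} for the natural convergence.

Several ideas used here have antecedents. The proof of Theorem \ref{thm:main}
turns into a relation the device by which Gerlits and Nagy \cite{GN} merge a
sequence of $\omega$-covers into one. Theorem \ref{thm:frechet} is analogous
to the description, through weak distributivity, of the complete Boolean
algebras whose sequential topology is Fr\'echet \cite{BGJ}. Gruenhage and
Szeptycki \cite{GS} used a Hausdorff gap to obtain a Fr\'echet
$\alpha_2$-space that is not FU$_2$; the new point in Theorem \ref{thm:gap}
is that this happens in a Scott topology. Finally, Jordan \cite{Jordan10}
studied the coincidence of the compact-open, Isbell, fine Isbell and natural
topologies. As we recall it, his criterion for the last two to agree on a
Lindel\"of space (\emph{sequential inaccessibility}) is a form of CNP. We
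have not been able to consult that paper, and claim no priority for the
coincidence statements in Theorems \ref{thm:nattransfer} and
\ref{thm:sequential}.

\section{Compact families and classes of filters}

Throughout, $X$ is a nonempty completely regular Hausdorff space, and
$\cO_X(A)$ is the family of open sets that include $A$. A family
$\cA\subseteq C(X,\$)$ is \emph{compact} if it is closed under open supersets
and meets every directed family of open sets whose union belongs to $\cA$.
The compact families are the open sets of the Scott topology $\kappa(X)$. The
families $\cO_X(x)$, for $x\in X$, generate a coarser topology $p(X)$. The
letter $\alpha$ always denotes a topology on $C(X,\$)$ such that
\begin{equation*}
p(X)\subseteq\alpha\subseteq\kappa(X).
\end{equation*}
Let $W_n:=(-2^{-n},2^{-n})$. The nonempty $\cA\in\alpha$ form a base of the
neighborhood filter $\cN_\alpha(X)$ of $X$, and the corresponding sets
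$[\cA,W_n]$ form a base of the neighborhood filter $\cN_\alpha(\zero)$ of the
zero function.

\begin{lemma}\label{lem:sep}
\cite[Lemma 2.5]{DMIsbell} If $G\in\cA\in\kappa(X)$, then some
$h\in C(X,[0,1])$ is equal to $1$ outside $G$ and vanishes on an element of
$\cA$.
\end{lemma}

\begin{proof}
As $h$ ranges over the elements of $C(X,[0,1])$ equal to $1$ outside $G$, the
sets $\intr h^{-}(0)$ form a directed family with union $G$.
\end{proof}

Following \cite{DJM}, we call $\alpha$ \emph{hereditary} if
\begin{equation*}
\cA\downarrow A:=\{U\in C(X,\$):U\cap A\in\cA\}
\end{equation*}
belongs to $\alpha$ whenever $A\in\cA\in\alpha$. The Scott topology is
hereditary, because $U\mapsto U\cap A$ preserves directed unions. So is the
topology generated by $\{\cO_X(D):D\in\mathcal{D}\}$ for a network
$\mathcal{D}$ of compact sets, because $\cO_X(D)\downarrow A$ is $\cO_X(D)$
if $D\subseteq A$ and is empty otherwise.

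If $\cF$ is a filter on $Y$ and $R\subseteq Y\times Z$, then $R\cF$ is the
filter on $Z$ generated by the images $RF$ of the sets $F\in\cF$. We write
$\cG\preceq\cF$ if $\cG=R\cF$ for some relation $R$, and $\cG\approx\cF$ if
moreover $\cF\preceq\cG$. The relation $\preceq$ is transitive. A class $\BB$
is $\FF_0$\emph{-composable} if $\cG\preceq\cF\in\BB$ implies $\cG\in\BB$. It
is $\FF_1$\emph{-steady} if it contains the supremum of any of its elements
with any countably based filter that meshes with that element.

We write $A\#\cF$ if $A$ meets every element of $\cF$, and $(a_n)\geq\cF$ if
every element of $\cF$ contains $a_n$ for almost all $n$. A filter $\cF$ is
\begin{itemize}
\item \emph{countably tight} if each $A\#\cF$ has a countable subset
$B\#\cF$;
\item \emph{countably fan-tight} if, whenever $A_n\#\cF$ for all $n<\omega$,
there are finite $B_n\subseteq A_n$ with $\bigcup_nB_n\#\cF$, and
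\emph{strongly} so if the $B_n$ can be taken to be singletons;
\item \emph{Fr\'echet} if each $A\#\cF$ contains a sequence $(a_n)\geq\cF$;
\item \emph{strictly Fr\'echet} if, whenever $A_n\#\cF$ for all $n$, there
are $a_n\in A_n$ with $(a_n)\geq\cF$, and \emph{strongly Fr\'echet} if this
holds for decreasing $(A_n)$;
\item FU$_k$ (respectively FU$_{fin}$) if, whenever $\beta$ is a family of
sets of size at most $k$ (respectively of finite sets) and each $F\in\cF$
includes an element of $\beta$, there are $B_n\in\beta$ such that each
$F\in\cF$ includes almost all $B_n$.
\end{itemize}
Each of these classes contains the countably based filters and consists of
countably tight filters. Each is $\FF_0$-composable: one pulls the data back
along $R$, selects points there, and replaces them by related points of the
original sets. A strictly Fr\'echet filter is strongly Fr\'echet and strongly
countably fan-tight. A strongly Fr\'echet filter is countably fan-tight, as
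is seen by considering the sets $\bigcup_{m\geq n}A_m$.

Let $\cN$ be the cofinite filter on $\omega$. If $\cF\times\cN$ is Fr\'echet,
then $\cF$ is strongly Fr\'echet \cite{Michael}; it suffices to apply the
hypothesis to $\bigcup_n(A_n\times\{n\})$.

\section{Transfer of classes of filters}

We begin with an exact form of the constructions of
\cite[Proposition 8.1 and Theorem 8.7]{DM}.

\begin{proposition}\label{prop:product}
$\cN_\alpha(\zero)\approx\cN_\alpha(X)\times\cN$. In particular,
$\cN_\alpha(X)\preceq\cN_\alpha(\zero)$.
\end{proposition}

\begin{proof}
The relation $\{((U,n),f):U\subseteq f^{-}(W_n)\}$ maps
$\cA\times\{n:n\geq m\}$ onto $[\cA,W_m]$. Conversely, fix $x\in X$ and let
\begin{equation*}
R:=\{(f,(U,n)):f^{-}(W_0)\subseteq U,\ |f(x)|\geq2^{-n}\}.
\end{equation*}
It is enough to see that $R[\cA,W_m]=\cA\times\{n:n>m\}$ for each nonempty
$\cA\in\alpha$ included in $\cO_X(x)$. If $f\in[\cA,W_m]$ is related to
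$(U,n)$, then $U\supseteq f^{-}(W_m)\in\cA$ and
$2^{-n}\leq|f(x)|<2^{-m}$. If $U\in\cA$ and $n>m$, take $h$ from
Lemma \ref{lem:sep} with $G=U$. Then $\max(h,2^{-n})$ belongs to $[\cA,W_m]$
and is related to $(U,n)$.
\end{proof}

Steadiness thus serves only to dispose of the factor $\cN$. We shall see that
$\cN_\alpha(X)$ usually absorbs this factor by itself. Recall that a
$P$\emph{-point} is a point whose neighborhood filter is closed under
countable intersections.

\begin{theorem}\label{thm:main}
Let $\alpha$ be hereditary. The following are equivalent:
\begin{enumerate}
\item $X$ is not a $P$-point of $C_\alpha(X,\$)$;
\item $\cN_\alpha(\zero)\approx\cN_\alpha(X)$;
\item the equivalence \eqref{eq:transfer} holds for every $\FF_0$-composable
class $\BB$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Choose a decreasing sequence of nonempty
$\cA_n\in\alpha$ with $\bigcap_n\cA_n\notin\cN_\alpha(X)$, and let
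\begin{equation*}
R:=\{(U,(V,n)):U\subseteq V,\ U\notin\cA_n\}.
\end{equation*}
By Proposition \ref{prop:product}, it is enough to show that
$R\,\cN_\alpha(X)=\cN_\alpha(X)\times\cN$. Let $\cA\in\alpha$ be nonempty. If
$U\in\cA_m\setminus\cA_n$ then $n>m$, so that for every $m$,
\begin{equation*}
R(\cA\cap\cA_m)\subseteq\cA\times\{n:n>m\}.
\end{equation*}
On the other hand, there are $m$ and $A\in\cA\setminus\cA_m$. If
$V\in\cA\downarrow A$ and $n\geq m$, then $U:=V\cap A$ belongs to $\cA$. It
does not belong to $\cA_n$, because $U\subseteq A\notin\cA_m$. Hence
\begin{equation*}
R\cA\supseteq(\cA\downarrow A)\times\{n:n\geq m\},
\end{equation*}
and $\cA\downarrow A\in\cN_\alpha(X)$ by heredity.

$(2)\Rightarrow(3)$ is the definition of composability.

$(3)\Rightarrow(1)$. The filters closed under countable intersections form an
$\FF_0$-composable class, because
$R\bigcap_nF_n\subseteq\bigcap_nRF_n$. This class does not contain $\cN$, and
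$\cN\preceq\cN_\alpha(\zero)$ by Proposition \ref{prop:product}. So it
contains neither $\cN_\alpha(\zero)$ nor, by (3), $\cN_\alpha(X)$.
\end{proof}

For the pointwise topology, (1) says that $X$ is infinite. For the
compact-open topology, it says that some $\sigma$-compact subset of $X$ has
non-compact closure.

\begin{corollary}\label{cor:classes}
Let $\alpha$ be hereditary and let $\BB$ be $\FF_0$-composable. Then
\eqref{eq:transfer} holds in each of the following cases:
\begin{enumerate}
\item $X$ is not countably compact;
\item $\BB$ contains the countably based filters and consists of countably
tight filters.
\end{enumerate}
\end{corollary}

\begin{proof}
(1). Take an increasing open cover $(U_n)$ and points $x_n\notin U_n$. Every
nonempty compact family contains some $U_n$, while $\bigcap_n\cO_X(x_n)$
contains none. Hence $X$ is not a $P$-point.

(2). We may assume that $X$ is a $P$-point. If one side of
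\eqref{eq:transfer} holds, then $\cN_\alpha(X)$ is countably tight by
Proposition \ref{prop:product}. A countably tight filter $\cF$ closed under
countable intersections is principal, since no countable set disjoint from
$\bigcap\cF$ meshes with it. Therefore $\cN_\alpha(X)$ and
$\cN_\alpha(\zero)$ are both countably based, and both belong to $\BB$.
\end{proof}

\begin{corollary}\label{cor:frechet}
Let $\alpha$ be hereditary. If one of the filters $\cN_\alpha(X)$ and
$\cN_\alpha(\zero)$ is Fr\'echet, then both are strongly Fr\'echet.
\end{corollary}

\begin{proof}
Both are Fr\'echet by Corollary \ref{cor:classes}. Hence so is
$\cN_\alpha(X)\times\cN$, and $\cN_\alpha(X)$ is strongly Fr\'echet. Apply
Corollary \ref{cor:classes} again.
\end{proof}

Heredity cannot be omitted from these results.

\begin{example}
Let $X:=\omega+1$ and let $\cF$ be a free filter on $\omega$. For $E\in\cF$,
the family $\cA_E:=\{X\}\cup\{X\setminus\{n\}:n\in E\}$ is compact, because
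it is closed under open supersets and its elements are compact sets. Let
$\alpha$ be generated by $p(X)$ and these families. As
$\cA_E\cap\cO_X(x)=\cA_{E\setminus\{x\}}$, they form a base of
$\cN_\alpha(X)$, so that $\cN_\alpha(X)\approx\cF$. Take for $\cF$ the filter
of the sequential fan, which is Fr\'echet but not strongly Fr\'echet. Then
$X$ is not a $P$-point and $C_\alpha(X,\$)$ is Fr\'echet at $X$. By
Proposition \ref{prop:product}, $C_\alpha(X,\R)$ is not Fr\'echet at $\zero$.
\end{example}

\section{Fr\'echet properties and fan-tightness}\label{sec:frechet}

A family of open sets is a $\kappa$\emph{-cover} if it meets every nonempty
compact family, that is, if $X$ is in its Scott closure. Every directed open
cover is a $\kappa$-cover, and every $\kappa$-cover is a cover. A sequence
$(U_n)$ of open sets is \emph{exhaustive} if each point has a neighborhood
included in almost all $U_n$. Such a sequence converges to $X$ in
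$C_\kappa(X,\$)$, because the sets $\intr\bigcap_{n\geq m}U_n$ form a
directed cover.

The space $X$ has the \emph{countable neighborhood property} (CNP) if, for
every sequence $(\cP_n)$ of directed open covers, each point has a
neighborhood that is included in an element of $\cP_n$ for every $n$
(\footnote{The definition of \cite{BKR} is that $X$ is a $P$-set in
$\beta X$, that is, the neighborhoods of $X$ in $\beta X$ are closed under
countable intersections. To compare the two, associate with an open
$N\supseteq X$ the directed cover by the open subsets of $X$ whose closures
in $\beta X$ lie in $N$. Conversely, associate with a directed cover the
union of the open subsets of $\beta X$ whose traces belong to it. Only the
covering form is used below.}). Locally compact spaces and $P$-spaces have
CNP. The space $\mathbb{Q}$ does not: if $(V_n)$ is a base at a point, there
is a directed open cover $\cP_n$ no element of which includes $V_n$.

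CNP passes to every open subspace $Y$. Indeed, given $x\in Y$ and directed
open covers $\cP_n$ of $Y$, choose a closed neighborhood $F\subseteq Y$ of
$x$ in $X$ and consider the covers $\{P\cup(X\setminus F):P\in\cP_n\}$.

A Scott closure is in general reached by taking directed unions transfinitely
many times. The next lemma gives a condition under which $X$ is reached in
one step.

\begin{lemma}\label{lem:onestep}
If $X$ is Lindel\"of and has CNP, then every $\kappa$-cover is refined by a
directed open cover.
\end{lemma}

\begin{proof}
Let $\cP$ be a $\kappa$-cover. Call a closed set $F$ \emph{small} if there is
a directed open cover $\cQ$ of $X$ such that $Q\cap F$ is included in an
element of $\cP$ for each $Q\in\cQ$. Let $\cC$ be the family of open sets $U$
such that every closed subset of $X$ included in $U$ is small. Then
$\cP\subseteq\cC$, and $\cC$ is closed under open subsets. We show that $\cC$
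is closed under directed unions.

Let $\cU\subseteq\cC$ be directed and let $F\subseteq\bigcup\cU$ be closed.
As $X$ is regular and Lindel\"of, $F$ is covered by an increasing sequence of
open sets $V_n$, each with closure in an element of $\cU$. Hence $\cl V_n$ is
small; let $\cQ_n$ witness this. Let $\cQ$ consist of the open sets $Q$ such
that
\begin{itemize}
\item $Q$ is included in an element of $\cQ_n$ for every $n$, and
\item $Q\cap F\subseteq V_m$ for some $m$.
\end{itemize}
This family is closed under finite unions. It covers $X$, because the
neighborhood given by CNP can be intersected with some $V_m$ or with
$X\setminus F$. If $Q\in\cQ$, then $Q\cap F\subseteq Q'\cap\cl V_m$ for some
$m$ and some $Q'\in\cQ_m$, so that $Q\cap F$ is included in an element of
$\cP$. Thus $F$ is small.

The complement of $\cC$ is therefore a compact family disjoint from $\cP$,
hence empty. Consequently $X$ is small, which is the assertion.
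\end{proof}

\begin{lemma}\label{lem:obstruction}
If $X$ does not have CNP, then there are $x\in X$ and directed open covers
$\cP_k$, with $X\notin\cP_k$, that have the following property. For each
$G\in\cO_X(x)$ there is $m$ such that, whenever $U_n\in\cP_{k_n}$ and
$m\leq k_n\to\infty$, some compact family contains $G$ and none of the $U_n$.
\end{lemma}

\begin{proof}
Let CNP fail at $x$ for $(\cQ_k)$, and let
$\cP_k:=\{Q_0\cap\dots\cap Q_k:Q_i\in\cQ_i\}$. These are directed open
covers, and each neighborhood of $x$ is included in an element of $\cP_k$ for
only finitely many $k$. After discarding finitely many covers,
$X\notin\cP_k$ for all $k$. Given $G$, choose $m$ so that $G$ is included in
no element of $\cP_k$ for $k\geq m$. Given $(U_n)$, let
\begin{equation*}
\cA:=\{U\in\cO_X(x):U\nsubseteq U_n\text{ for all }n\}.
\end{equation*}
This family contains $G$, contains no $U_n$, and is closed under open
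supersets. Suppose that $\cU$ is directed and $\bigcup\cU\in\cA$. Pick
$V\in\cU$ containing $x$. Then $V\subseteq U_n$ for only finitely many $n$,
and for each of them there is $V_n\in\cU$ with $V_n\nsubseteq U_n$. An upper
bound in $\cU$ of $V$ and of these $V_n$ belongs to $\cA$.
\end{proof}

\begin{theorem}\label{thm:frechet}
Let $\BB$ be the class of Fr\'echet, of strongly Fr\'echet, of strictly
Fr\'echet, of countably fan-tight, or of strongly countably fan-tight
filters. The following are equivalent:
\begin{enumerate}
\item $X$ is Lindel\"of and has CNP;
\item for every sequence $(\cP_n)$ of $\kappa$-covers there are
$P_n\in\cP_n$ such that $(P_n)$ is exhaustive;
\item $C_\kappa(X,\$)$ is $\BB$-based at $X$;
\item $C_\kappa(X,\R)$ is $\BB$-based at $\zero$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Lemma \ref{lem:onestep}, $\cP_n$ is refined by a
directed open cover $\cQ_n$. By (1), there is a countable open cover $(V_i)$
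such that each $V_i$ is included in an element of each $\cQ_n$. Choose
$P_n\in\cP_n$ that includes $V_0\cup\dots\cup V_n$.

$(2)\Rightarrow(3)$. The filter $\cN_\kappa(X)$ is strictly Fr\'echet, and so
has all five properties.

$(3)\Rightarrow(1)$. In each case $\cN_\kappa(X)$ is countably fan-tight; in
the Fr\'echet case this follows from Corollary \ref{cor:frechet}. In
particular it is countably tight. Hence every directed open cover includes a
countable $\kappa$-cover, and $X$ is Lindel\"of. Suppose that CNP fails, and
take $(\cP_k)$ and $m$ from Lemma \ref{lem:obstruction} for $G=X$. For
$k\geq m$, let $\cB_k\subseteq\cP_k$ be finite, with an upper bound
$U_k\in\cP_k$. Some nonempty compact family contains no $U_k$, hence misses
$\bigcup_{k\geq m}\cB_k$. This contradicts fan-tightness.

$(3)\Leftrightarrow(4)$ is an instance of Corollary \ref{cor:classes}.
\end{proof}

\begin{corollary}\label{cor:subsequence}
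If $X$ is Lindel\"of and has CNP, then every sequence $(U_n)$ that converges
to $X$ in $C_\kappa(X,\$)$ has an exhaustive subsequence.
\end{corollary}

\begin{proof}
Apply (2) to the $\kappa$-covers $\{U_m:m\geq n\}$, and thin out the
resulting sequence so that the indices increase.
\end{proof}

\begin{corollary}\label{cor:scott}
$C_\kappa(X,\$)$ is Fr\'echet if and only if $X$ is hereditarily Lindel\"of
and has CNP.
\end{corollary}

\begin{proof}
Let $Y$ be a nonempty open set and let $r(U):=U\cap Y$. The preimages under
$r$ of the nonempty compact families on $Y$ are Scott neighborhoods of $Y$.
They form a base, because they include the families $\cA\downarrow Y$ with
$Y\in\cA\in\kappa(X)$. As $r$ is onto $C(Y,\$)$, the space $C_\kappa(X,\$)$
is Fr\'echet at $Y$ if and only if $C_\kappa(Y,\$)$ is. Apply
Theorem \ref{thm:frechet} to each such $Y$; the neighborhood filter of
$\varnothing$ is principal.
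\end{proof}

\section{The Fr\'echet property for finite sets}

A space is \emph{infraconsonant} \cite{DMIsbell} if for every nonempty
compact family $\cA$ there is a nonempty compact family $\cB$ such that
$U\cap V\in\cA$ for all $U,V\in\cB$. By \cite[Corollary 4.6]{DJM}, this holds
if and only if $C_\kappa(X,\R)$ is a topological vector space.

\begin{theorem}\label{thm:FU2}
The following are equivalent:
\begin{enumerate}
\item $C_\kappa(X,\$)$ is FU$_2$ at $X$;
\item $C_\kappa(X,\$)$ is FU$_k$ at $X$ for every $k$;
\item $X$ is Lindel\"of, has CNP and is infraconsonant;
\item $C_\kappa(X,\R)$ is a topological vector space and has the Fr\'echet
property.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(3)$. By Theorem \ref{thm:frechet}, $X$ is Lindel\"of and has
CNP. Suppose that $\cA$ witnesses the failure of infraconsonance. Then every
neighborhood of $X$ includes a set $\{U,V\}$ with $U\cap V\notin\cA$. By (1),
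there are sequences $(U_n)$ and $(V_n)$ that converge to $X$ and satisfy
$U_n\cap V_n\notin\cA$. Using Corollary \ref{cor:subsequence} twice, we may
assume that both are exhaustive. Then $(U_n\cap V_n)$ is exhaustive and
converges to $X$, a contradiction.

$(3)\Rightarrow(2)$. Let $\beta$ be a collection of families of at most $k$
open sets, such that every neighborhood of $X$ includes one of them. By
repeated use of infraconsonance, $\{\bigcap\cP:\cP\in\beta\}$ is a
$\kappa$-cover. By Theorem \ref{thm:frechet}, there are $\cP_n\in\beta$ such
that $(\bigcap\cP_n)$ converges to $X$. A compact family that contains
$\bigcap\cP_n$ includes $\cP_n$.

$(2)\Rightarrow(1)$ is trivial, and $(3)\Leftrightarrow(4)$ follows from
Theorem \ref{thm:frechet} and the result quoted above.
\end{proof}

We now show that infraconsonance is not redundant in (3). Write
$A\subseteq^*B$ if $A\setminus B$ is finite. By a \emph{gap} on a set $S$ we
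mean a pair of ideals $\cI_0,\cI_1$ of countable subsets of $S$, both
containing the finite sets, such that
\begin{enumerate}
\item[(a)] each countable subfamily of $\cI_i$ has a $\subseteq^*$-upper
bound in $\cI_i$;
\item[(b)] $A\cap B$ is finite for all $A\in\cI_0$ and $B\in\cI_1$;
\item[(c)] there is no $E\subseteq S$ such that $A\subseteq^*E$ for all
$A\in\cI_0$ and $B\cap E$ is finite for all $B\in\cI_1$.
\end{enumerate}
For $i\in\{0,1\}$, let $X_i:=\{s_i:s\in S\}\cup\{\infty_i\}$ be a copy of $S$
with one point added. The points $s_i$ are isolated, and the neighborhoods of
$\infty_i$ are the sets $X_i\setminus\{s_i:s\in A\}$ with $A\in\cI_i$. The
\emph{space of the gap} is the topological sum $X:=X_0\oplus X_1$. It is
Hausdorff, zero-dimensional and Lindel\"of. If $T\subseteq S$ has finite
intersection with each element of $\cI_i$, then
\begin{equation*}
K_i(T):=\{s_i:s\in T\}\cup\{\infty_i\}
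\end{equation*}
is compact.

\begin{lemma}\label{lem:gap}
The space $X$ of a gap has CNP. For every nonempty compact family $\cA$ on
$X$ there is $s\in S$ such that both $X\setminus\{s_0\}$ and
$X\setminus\{s_1\}$ belong to $\cA$.
\end{lemma}

\begin{proof}
Let $(\cP_n)$ be directed open covers, and choose $P_n\in\cP_n$ containing
$\infty_i$. By (a), there is a neighborhood $V$ of $\infty_i$ such that
$V\subseteq^*P_n$ for all $n$. As $\cP_n$ is a directed cover, one of its
elements includes $V$. The other points are isolated, so that $X$ has CNP.

Let $E_i:=\{s\in S:X\setminus\{s_i\}\notin\cA\}$. If $A\in\cI_i$ is infinite,
then the sets $X\setminus\{s_i\}$ with $s\in A$ form an exhaustive sequence.
Hence $A\cap E_i$ is finite. If we had $E_0\cup E_1=S$, then $E:=E_1$ would
contradict (c).
\end{proof}

\begin{theorem}\label{thm:gap}
There is a countable space $X$ with two non-isolated points such that
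$C_\kappa(X,\$)$ is Fr\'echet at every point, but is not FU$_2$ at $X$. In
particular, it is not FU$_{fin}$.
\end{theorem}

\begin{proof}
Hausdorff \cite{Hausdorff} constructed, in ZFC, two
$\subseteq^*$-increasing $\omega_1$-sequences of subsets of $\omega$ that
generate ideals satisfying (b) and (c). These ideals satisfy (a) as well. Let
$X$ be the space of this gap. By Lemma \ref{lem:gap} and
Corollary \ref{cor:scott}, $C_\kappa(X,\$)$ is Fr\'echet.

By Lemma \ref{lem:gap}, every neighborhood of $X$ includes one of the pairs
$\cP_s:=\{X\setminus\{s_0\},X\setminus\{s_1\}\}$. Let $(s(n))$ be any
sequence in $\omega$. It has a subsequence whose range $T$ has finite
intersection with each element of one of the ideals, say of $\cI_i$. Indeed,
either the whole range has this property for $\cI_0$, or it has an infinite
subset in $\cI_0$ and (b) applies. The neighborhood $\cO_X(K_i(T))$ of $X$
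includes no $\cP_s$ with $s\in T$, hence fails to include $\cP_{s(n)}$ for
infinitely many $n$.
\end{proof}

The proof of Theorem \ref{thm:FU2} needs a bound on the size of the finite
sets, and we have not decided the following.

\begin{problem}
Does FU$_2$ at $X$ imply FU$_{fin}$ at $X$ for the Scott topology?
\end{problem}

\section{Character and tightness at an arbitrary function}\label{sec:everyf}

\begin{theorem}\label{thm:everyf}
For every $f\in C(X,\R)$, the Isbell neighborhood filter of $f$ is the
supremum of countably many filters $\cG\preceq\cN_\kappa(X)$. Hence, if $\BB$
is $\FF_0$-composable and closed under countable suprema, then
$C_\kappa(X,\R)$ is $\BB$-based at every point if and only if
$C_\kappa(X,\$)$ is $\BB$-based at $X$. In particular, the characters satisfy
\begin{equation*}
\chi(C_\kappa(X,\R))=\omega\cdot\chi(C_\kappa(X,\$),X).
\end{equation*}
\end{theorem}

\begin{proof}
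Consider the countably many pairs $K\subseteq U$, where $K$ is a finite union
of compact intervals and $U$ a finite union of open intervals, all with
rational endpoints. The map
\begin{equation*}
\varphi_{K,U}(g):=g^{-}(U)\cup f^{-}(\R\setminus K)
\end{equation*}
is continuous from $C_\kappa(X,\R)$ to $C_\kappa(X,\$)$ and sends $f$ to $X$.
Therefore the preimage of $\cN_\kappa(X)$ under $\varphi_{K,U}$ consists of
neighborhoods of $f$.

Conversely, let $f\in[\cA,O]$ with $\cA$ compact and $O$ open. By
compactness, there is a pair $K\subseteq U\subseteq O$ such that
$A:=f^{-}(\intr K)\in\cA$. Since $\varphi_{K,U}(g)\cap A=g^{-}(U)\cap A$, the
preimage of $\cA\downarrow A$ under $\varphi_{K,U}$ is included in $[\cA,O]$.
This proves the first assertion. The others follow from it and
Proposition \ref{prop:product}.
\end{proof}

Any $\FF_0$-composable property that implies FU$_2$, such as FU$_{fin}$, also
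passes from $\zero$ to every $f$. Indeed, $C_\kappa(X,\R)$ is then
homogeneous by Proposition \ref{prop:product} and Theorem \ref{thm:FU2}. In
contrast, countable tightness and the five properties of
Theorem \ref{thm:frechet} do not pass from $\zero$ to every $f$.

\begin{theorem}\label{thm:tightness}
There is a Lindel\"of space $X$ such that $C_\kappa(X,\R)$ is strictly
Fr\'echet at $\zero$, but is not countably tight at some $\{0,1\}$-valued
function.
\end{theorem}

\begin{proof}
By the usual construction of an Aronszajn tree \cite[Chapter II]{Kunen},
there are injections $e_\xi:\xi\to\omega$, for $\xi<\omega_1$, any two of
which differ at only finitely many points of their common domain. Let
$S:=\omega_1\times\omega$, let $A_\xi$ be the graph of $e_\xi$, and let
$B_\xi:=(\xi\times\omega)\setminus A_\xi$. Together with the finite sets, the
$A_\xi$ generate an ideal $\cI_0$ and the $B_\xi$ generate an ideal $\cI_1$.
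These satisfy (a) and (b).

Suppose that $E$ contradicts (c). Then, for each $\xi$, the set
$E\cap(\xi\times\omega)$ differs from $A_\xi$ by a finite set. As countable
subsets of $\omega_1$ are bounded, $E$ meets all but finitely many columns
$\{\eta\}\times\omega$, and meets each row $\omega_1\times\{n\}$ in a finite
set. Thus $E$ is both uncountable and countable, which is absurd.

Let $X$ be the space of this gap. By Lemma \ref{lem:gap} and
Theorem \ref{thm:frechet}, $C_\kappa(X,\R)$ is strictly Fr\'echet at $\zero$.
Let $f$ be equal to $i$ on $X_i$, and let $g_s$ be obtained from $f$ by
exchanging its values at $s_0$ and $s_1$.

We claim that $f\in\cl\{g_s:s\in S\}$. Let $f\in[\cA,O]$. If $O$ contains
both or neither of $0$ and $1$, then $[\cA,O]$ contains every $g_s$. If
$O\cap\{0,1\}=\{i\}$, then $X_i\in\cA$ and
$g_s^{-}(O)\supseteq X_i\setminus\{s_i\}$. Hence $g_s\in[\cA,O]$ as soon as
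$X\setminus\{s_i\}\in\cA\downarrow X_i$. Given finitely many subbasic
neighborhoods of $f$, apply Lemma \ref{lem:gap} to the intersection of the
families $\cA\downarrow X_i$ that occur. This proves the claim.

A countable set $T\subseteq S$ is included in $A_\xi\cup B_\xi$ for some
$\xi$. The set $K:=K_0(B_\xi)\cup K_1(A_\xi)$ is compact. Hence
$\{g:|g-f|<\frac12\text{ on }K\}$ is a neighborhood of $f$, and it contains
no $g_s$ with $s\in T$.
\end{proof}

\section{The natural topology}

A filter $\cF$ converges to $f$ in the \emph{natural convergence} $[X,\R]$
if, for all $x\in X$ and $\varepsilon>0$, there are $V\in\cO_X(x)$ and
$F\in\cF$ such that $|g(y)-f(x)|<\varepsilon$ for all $g\in F$ and $y\in V$.
A set is open for the \emph{natural topology} $T[X,\R]$ if it belongs to
every filter that converges in $[X,\R]$ to one of its points. This topology
is translation-invariant and finer than the Isbell topology (see \cite{DM}).

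A convergence $\tau$ on $C(X,\$)$ induces a convergence $\tau^\Uparrow$ on
$C(X,\R)$ by
\begin{equation*}
f\in\lm_{\tau^\Uparrow}\cF\iff
f^{-}(U)\in\lm_\tau\cF^{-}(U)\text{ for every open }U\subseteq\R,
\end{equation*}
where $\cF^{-}(U)$ is the image of $\cF$ under $g\mapsto g^{-}(U)$.
Convergences of the form $\tau^\Uparrow$ are called \emph{preimage-wise}; the
Isbell topology is one of them. Let $\R_+:=(0,\infty)$, and for
$O\subseteq C(X,\R)$ let
\begin{equation*}
\cA_O:=\{V\in C(X,\$):g^{-}(\R_+)\subseteq V
\text{ for some nonnegative }g\in O\}.
\end{equation*}

\begin{lemma}\label{lem:open}
If $O$ is open for $T[X,\R]$, then $\cA_O$ is a compact family, and each
cozero set in $\cA_O$ is equal to $g^{-}(\R_+)$ for some $g\in O$.
\end{lemma}

\begin{proof}
Let $g\in O$ be nonnegative, and let $g^{-}(\R_+)\subseteq\bigcup\cU$ with
$\cU$ directed. Let $D$ be the set of continuous $u$ such that
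$0\leq u\leq g$ and $u^{-}(\R_+)$ is included in an element of $\cU$. It is
closed under finite maxima. By complete regularity, for each $x$ there is
$u\in D$ with $u(x)=g(x)$. On some neighborhood of $x$, both $u$ and $g$ are
within $\varepsilon$ of $g(x)$, and so is every element of $D$ above $u$.
Thus the increasing net $D$ converges to $g$ in $[X,\R]$. It follows that $D$
meets $O$, so that $\cU$ meets $\cA_O$.

If $g^{-}(\R_+)\subseteq V=v^{-}(\R_+)$ with $v\in C(X,[0,1])$, then
$g+v/n\in O$ for large $n$, and $(g+v/n)^{-}(\R_+)=V$.
\end{proof}

\begin{theorem}\label{thm:finest}
Let $\tau$ be any convergence on $C(X,\$)$. If $\tau^\Uparrow$ is coarser
than the natural topology, then it is coarser than the Isbell topology.
Consequently, the natural topology is preimage-wise if and only if it is
equal to the Isbell topology.
\end{theorem}

\begin{proof}
Let $\cF$ converge to $f$ in $C_\kappa(X,\R)$ and let $U\subseteq\R$ be open.
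The cozero set $G:=f^{-}(U)$ is equal to $h^{-}(\R_+)$ for some continuous
$h\geq0$. Let $\cH$ be the neighborhood filter of $h$ for $T[X,\R]$. By
assumption $h\in\lm_{\tau^\Uparrow}\cH$, so that
$G\in\lm_\tau\cH^{-}(\R_+)$.

Let $O\in\cH$ be open. By Lemma \ref{lem:open}, $\cA_O$ is compact, and it
contains $G$. Hence $[\cA_O,U]\in\cF$. For each $g\in[\cA_O,U]$, the set
$g^{-}(U)$ is a cozero set in $\cA_O$, and is therefore the preimage of
$\R_+$ under an element of $O$. This shows that $\cF^{-}(U)$ is finer than
$\cH^{-}(\R_+)$. Thus $G\in\lm_\tau\cF^{-}(U)$, and
$f\in\lm_{\tau^\Uparrow}\cF$.
\end{proof}

Spaces for which the two topologies differ are known
\cite[Example 5.12]{ELS}, \cite{Jordan10}, and Theorem \ref{thm:sequential}
below shows that $\mathbb{Q}$ is one. So the natural topology need not be
preimage-wise. It obeys a transfer theorem all the same.

\begin{theorem}\label{thm:nattransfer}
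Let $\BB$ be an $\FF_0$-composable class that contains the countably based
filters and consists of countably fan-tight filters. Then $T[X,\R]$ is
$\BB$-based if and only if $C_\kappa(X,\$)$ is $\BB$-based at $X$. In this
case, the natural and the Isbell topologies have the same neighborhoods of
$\zero$.
\end{theorem}

\begin{proof}
Let $R:=\{(g,V):g\geq0,\ g^{-}(\R_+)\subseteq V\}$, and let $\cH$ be the
neighborhood filter of the constant function $1$ for $T[X,\R]$. If $O\in\cH$
is open, then $RO=\cA_O\in\cN_\kappa(X)$. If $\cA$ is a nonempty compact
family, then $[\cA,\R_+]\in\cH$ and $R[\cA,\R_+]\subseteq\cA$. Hence
$\cN_\kappa(X)=R\cH$, which gives one implication.

Assume that $\cN_\kappa(X)\in\BB$, and let $\zero$ be in the Isbell closure
of a set $A$. Each family $\{f^{-}(W_n):f\in A\}$ is a $\kappa$-cover. By
Theorem \ref{thm:frechet}, there are $f_n\in A$ such that $(f_n^{-}(W_n))$ is
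exhaustive, and then $(f_n)$ converges to $\zero$ in $[X,\R]$. Therefore the
neighborhood filter of $\zero$ for $T[X,\R]$ is $\cN_\kappa(\zero)$, which is
in $\BB$ by Corollary \ref{cor:classes}. Translation-invariance completes the
proof.
\end{proof}

In particular, $T[X,\R]$ is Fr\'echet if and only if $X$ is Lindel\"of and
has CNP. We conclude with a counterpart, for the Isbell topology, of
Pytkeev's theorem \cite{Pytkeev} that the compact-open topology is Fr\'echet
as soon as it is sequential. The functions $f_{k,j}$ in the proof are
modeled on those used by Pol \cite{Pol} for the metric fan.

\begin{theorem}\label{thm:sequential}
The following are equivalent:
\begin{enumerate}
\item $C_\kappa(X,\R)$ is Fr\'echet;
\item $C_\kappa(X,\R)$ is sequential;
\item $X$ is Lindel\"of and the natural topology is preimage-wise;
\item $X$ is Lindel\"of and has CNP, and translations are continuous in
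$C_\kappa(X,\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (4) holds, then the Isbell and the natural topologies coincide and are
Fr\'echet, by Theorems \ref{thm:frechet} and \ref{thm:nattransfer}. This
gives (1) and (3). Clearly (1) implies (2). If $X$ is Lindel\"of, then
$[X,\R]$ is first-countable (\cite{Feldman}, \cite[Corollary 9.8]{DM}), so
that $T[X,\R]$ is sequential. Hence (3) implies (2) by
Theorem \ref{thm:finest}.

Assume (2). Then $\cN_\kappa(\zero)$ is countably tight, hence so is
$\cN_\kappa(X)$, and $X$ is Lindel\"of. Suppose that CNP fails, and take $x$
and $(\cP_k)$ from Lemma \ref{lem:obstruction}. For each $k$, complete
regularity and the Lindel\"of property provide a decreasing sequence
$(h_{k,j})_j$ in $C(X,[0,1])$ such that each $h_{k,j}$ vanishes at $x$ and is
equal to $1$ outside an element of $\cP_k$, and such that the sets
$\intr h_{k,j}^{-}(0)$, for $j<\omega$, cover $X$. Let
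\begin{equation*}
f_{k,j}:=\max(h_{k,j},2^{-k-1}h_{j,0}),\qquad A:=\{f_{k,j}:k\leq j\}.
\end{equation*}
Then $\zero\notin A$, because $X\notin\cP_k$. On the other hand
$\zero\in\cl A$, because $f_{k,j}^{-}(W_k)\supseteq h_{k,j}^{-}(0)$, so that
a nonempty compact family contains $f_{k,j}^{-}(W_k)$ for all large $j$.

By (2), some sequence $(f_{k_n,j_n})$ in $A$ converges to a function
$g\notin A$, and $g(x)=0$. As the topology is Hausdorff, we may assume that
either $k_n\to\infty$, or $k_n=k$ is constant and $j_n\to\infty$. In the
first case let $W:=W_0$; then $f_{k_n,j_n}^{-}(W)$ is included in an element
of $\cP_{k_n}$. In the second case let $W:=W_{k+1}$; then
$f_{k_n,j_n}^{-}(W)$ is included in an element of $\cP_{j_n}$. In both cases
Lemma \ref{lem:obstruction}, with $G:=g^{-}(W)$, yields a neighborhood
$[\cA,W]$ of $g$ that misses a tail of the sequence. This contradiction shows
that $X$ has CNP.

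Now let $(f_n)$ converge to $f$ in $C_\kappa(X,\R)$. Let $U$ be an open
interval with rational endpoints such that $Y:=f^{-}(U)$ is nonempty. Being
an open $F_\sigma$, the space $Y$ is Lindel\"of and has CNP. Moreover,
$(f_n^{-}(U)\cap Y)$ converges to $Y$ in $C_\kappa(Y,\$)$. By
Corollary \ref{cor:subsequence} and diagonalization, there is a subsequence
along which these sets are exhaustive in $Y$, simultaneously for all such
$U$. This subsequence converges to $f$ in $[X,\R]$. Hence every closed set of
$T[X,\R]$ is sequentially closed, and so closed, in $C_\kappa(X,\R)$. The two
topologies are therefore equal, and translations are continuous.
\end{proof}

\section{Appendix: the natural convergence}

A filter $\gamma$ converges to $X$ in the natural convergence $[X,\$]$ if
each point has an open neighborhood $V$ with $\cO_X(V)\in\gamma$. A
convergence is $\BB$\emph{-based} at a point if every filter converging to it
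is finer than a filter of $\BB$ converging to it. In
\cite[Corollary 8.10(2)]{DM}, the analog of \eqref{eq:transfer} for $[X,\R]$
and $[X,\$]$ is stated for $\FF_0$-composable classes under two further
hypotheses. The first is that $X$ is normal or that $\BB$ is
``$\$$-compatible''. It is used only in the following implication, which
holds without it.

\begin{proposition}
If $\BB$ is $\FF_0$-composable and $[X,\R]$ is $\BB$-based at $\zero$, then
$[X,\$]$ is $\BB$-based at $X$.
\end{proposition}

\begin{proof}
Let $X\in\lm_{[X,\$]}\gamma$, and let $H$ be the set of $h\in C(X,[0,1])$
such that $\cO_X(h^{-}(W_0))\in\gamma$. It is closed under finite minima, and
each point has a neighborhood on which an element of $H$ vanishes. Hence the
sets $\{g:0\leq g\leq h\}$, for $h\in H$, generate a filter that converges to
$\zero$. Take a coarser $\cG\in\BB$ that converges to $\zero$, and let
$R:=\{(g,U):g^{-}(W_0)\subseteq U\}$. Then $R\cG$ belongs to $\BB$ and
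converges to $X$. Each $G\in\cG$ contains some $h\in H$, so that
$RG\supseteq\cO_X(h^{-}(W_0))$. Thus $R\cG$ is coarser than $\gamma$.
\end{proof}

The second hypothesis is that $\BB$ is closed under suprema of increasing
sequences. It cannot be dropped, even for steady classes and metrizable
spaces.

\begin{example}
Let $X:=\{\infty\}\cup\bigcup_nD_n$, where the $D_n$ are disjoint sets of
isolated points, $|D_n|=\aleph_n$, and the neighborhoods of $\infty$ are the
sets that contain $\infty$ and include almost all $D_n$. Let $\BB$ be the
class of filters with a base of cardinality less than $\aleph_\omega$. Every
open cover of $X$ has a subcover of cardinality less than $\aleph_\omega$, so
that $[X,\$]$ is $\BB$-based at $X$.

The cofinite filter $\cF$ of the set
$\{2^{-n}\chi_{\{x\}}:n<\omega,\ x\in D_n\}$ converges to $\zero$ in
$[X,\R]$. Suppose that a filter $\cG$ with a base of cardinality at most
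$\aleph_n$ converges to $\zero$. For each $x\in D_{n+1}$, some element of the
base omits $2^{-n-1}\chi_{\{x\}}$. A single element does so for infinitely
many $x$, and is therefore not in $\cF$. Hence $\cG$ is not coarser than
$\cF$, and $[X,\R]$ is not $\BB$-based at $\zero$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM}
L.~F. Aurichi and R.~M. Mezabarba, \emph{Bornologies and filters in selection
principles on function spaces}, arXiv:1710.01651.

\bibitem{BGJ}
B.~Balcar, W.~G{\l}\'owczy\'nski, and T.~Jech, \emph{The sequential topology
on complete Boolean algebras}, Fund. Math. \textbf{155} (1998), 59--78.

\bibitem{BKR}
M.~Barr, J.~F. Kennison, and R.~Raphael, \emph{Searching for absolute
$\mathcal{CR}$-epic spaces}, Canad. J. Math. \textbf{59} (2007), 465--487.

\bibitem{D}
S.~Dolecki, \emph{Properties transfer between topologies on function spaces,
hyperspaces and underlying spaces}, Math. Pannonica \textbf{19} (2008),
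243--262.

\bibitem{DJM}
S.~Dolecki, F.~Jordan, and F.~Mynard, \emph{Group topologies coarser than the
Isbell topology}, Topology Appl. \textbf{158} (2011); arXiv:1002.3089.

\bibitem{DM}
S.~Dolecki and F.~Mynard, \emph{A unified theory of function spaces and
hyperspaces: local properties}, arXiv:1002.2883. Statement numbers refer to
the version of February 2010.

\bibitem{DMIsbell}
\bysame, \emph{When is the Isbell topology a group topology?}, Topology Appl.
\textbf{157} (2010), 1370--1378.

\bibitem{ELS}
M.~Escard\'o, J.~Lawson, and A.~Simpson, \emph{Comparing Cartesian closed
categories of (core) compactly generated spaces}, Topology Appl. \textbf{143}
(2004), 105--145.

\bibitem{Feldman}
W.~A. Feldman, \emph{Axioms of countability and the algebra $C(X)$}, Pacific
J. Math. \textbf{47} (1973), 81--89.

\bibitem{GN}
J.~Gerlits and Zs. Nagy, \emph{Some properties of $C(X)$, I}, Topology Appl.
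\textbf{14} (1982), 151--161.

\bibitem{GS}
G.~Gruenhage and P.~J. Szeptycki, \emph{Fr\'echet--Urysohn for finite sets,
II}, Topology Appl. \textbf{154} (2007), 2856--2872.

\bibitem{Hausdorff}
F.~Hausdorff, \emph{Summen von $\aleph_1$ Mengen}, Fund. Math. \textbf{26}
(1936), 241--255.

\bibitem{Jordan07}
F.~Jordan, \emph{Productive local properties of function spaces}, Topology
Appl. \textbf{154} (2007), 870--883.

\bibitem{Jordan10}
\bysame, \emph{Coincidence of function space topologies}, Topology Appl.
\textbf{157} (2010), 336--351.

\bibitem{Kunen}
K.~Kunen, \emph{Set theory: an introduction to independence proofs},
North-Holland, 1980.

\bibitem{Michael}
E.~Michael, \emph{A quintuple quotient quest}, General Topology Appl.
\textbf{2} (1972), 91--138.

\bibitem{Pol}
R.~Pol, \emph{Normality in function spaces}, Fund. Math. \textbf{84} (1974),
145--155.

\bibitem{Pytkeev}
E.~G. Pytkeev, \emph{On the sequentiality of spaces of continuous functions},
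Russian Math. Surveys \textbf{37} (1982), 190--191.

\end{thebibliography}

\end{document}
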